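\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Aa}{{\mathbb A}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\uno}{\mathbf 1}
\newcommand{\qq}{/\!\!/}
\newcommand\id{\operatorname{id}}
\newcommand\ad{\operatorname{ad}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Fun{\operatorname{Fun}}
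\newcommand\Ind{\operatorname{Ind}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\vect{\operatorname{Vect}}

\begin{document}

\title[Simple semisimple Hopf algebras]{Simple semisimple Hopf algebras beyond the group-theoretical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct semisimple Hopf algebras which are not group-theoretical and whose categorical Morita class consists entirely of simple Hopf algebras. Hence not every semisimple Hopf algebra is obtained from group algebras, or even from group-theoretical Hopf algebras, by extensions, duality and twisting. For group algebras there is a counterexample of dimension $360$. We also prove that every finite dimensional Hopf algebra is a subquotient of a simple one.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra $H\neq k$ is called \emph{simple} if its only normal Hopf subalgebras are $k$ and $H$. Every finite dimensional Hopf algebra is an iterated extension of simple ones, and the simple factors are unique \cite{jh-hopf}. When $H$ is semisimple and $\Rep H$ is weakly group-theoretical in the sense of \cite{ENO2}, there is a second Jordan-H\"older theorem, also due to Natale \cite{jh}. It attaches to $\Rep H$ a list of finite simple groups which depends only on its Morita class. The factors of the second kind are known, by the classification of finite simple groups. This paper is concerned with the factors of the first kind.

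Throughout, $k$ is an algebraically closed field of characteristic zero and Hopf algebras are finite dimensional. Two semisimple Hopf algebras will be called \emph{Morita equivalent} if their representation categories are Morita equivalent fusion categories. This is the case for $H$, its dual and its twists. A semisimple Hopf algebra is \emph{group-theoretical} if its representation category is Morita equivalent to a pointed one.

\medbreak Nikshych proved that the twists of the group algebra of a nonabelian simple group are simple \cite{nik-k0}. Galindo and Natale found simple twists of symmetric groups and of certain supersolvable groups \cite{GN}. All the simple semisimple Hopf algebras that we know of in the literature are twists of group algebras or duals of these. Semisimple Hopf algebras which are not group-theoretical do exist \cite{nik}, but those of \emph{loc.\ cit.}\ are extensions of group-theoretical ones. This leads to a basic question of the classification program, which in various forms goes back at least to \cite{A}:

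\smallbreak \emph{Can every semisimple Hopf algebra be obtained from group algebras by means of extensions, duality and twisting?}

\smallbreak Our main result gives a negative answer. The answer remains negative if one starts from all group-theoretical Hopf algebras and allows arbitrary Morita equivalences. Let us call a semisimple Hopf algebra \emph{strongly simple} if every Hopf algebra Morita equivalent to it is simple.

\begin{theorem}\label{main} Let $n=18!/2$. For every prime $\ell\geq 19$ there is a strongly simple semisimple Hopf algebra $H_\ell$ of dimension $n\ell^{n/8}$ which is not group-theoretical.

In particular, $H_\ell$ lies outside the smallest class that contains the group-theoretical Hopf algebras and is closed under extensions and Morita equivalence.
\end{theorem}

The question in its original form has a much smaller counterexample.

\begin{theorem}\label{small} There is a simple semisimple Hopf algebra of dimension $360$ which lies outside the smallest class that contains the group algebras and is closed under extensions, duality and twisting.
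\end{theorem}

Our last result shows that simple Hopf algebras are as complicated as arbitrary ones. It is an analogue of the fact that every finite group embeds in an alternating group, and it does not require semisimplicity.

\begin{theorem}\label{univ} Every finite dimensional Hopf algebra $H$ is a quotient of a Hopf subalgebra of a finite dimensional simple Hopf algebra $\widetilde H$. If $H$ is semisimple, so is $\widetilde H$. If $H^*$ has no nontrivial central group-like element, then $H$ is itself a Hopf subalgebra of $\widetilde H$.
\end{theorem}

Theorems \ref{main} and \ref{small} are proved in Section \ref{construction}. They rest on a simplicity criterion, Theorem \ref{criterion}, which applies to a whole Morita class at once. A normal Hopf subalgebra produces two \'etale algebras in the Drinfeld center which centralize each other. We rule out such pairs using the crossed braided category attached to a Tannakian subcategory, the structure that also underlies \cite{jh}. Theorem \ref{univ} is proved in Section \ref{subquotients}. In Section \ref{factors} we compare the two kinds of composition factors.

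Several ingredients come from earlier work. The link between extensions and exact factorizations is due to Gelaki \cite{gelaki}; see \cite{ENO-tw} for recent progress. The absence of exact factorizations of $\Aa_6$ has been used to produce simple fusion categories; see \cite{survey}. Lemma \ref{etale} adapts Davydov's description of \'etale algebras in the double of a finite group \cite{davydov}. The use of Tambara--Yamagami categories with an anisotropic form comes from \cite{nik,GNN}, and the idea of destroying normality by an abelian twist comes from \cite{nik-k0,GN}.

The Hopf algebras of Theorems \ref{main} and \ref{small} are weakly group-theoretical. Thus they do not decide \cite[Question 2]{ENO2}, which asks whether all fusion categories of integer dimension have this property.

\section{Preliminaries}\label{prels}

Our references are \cite{Mo} for Hopf algebras and \cite{EGNO} for fusion categories. We write $\Delta(h)=h_1\otimes h_2$, we denote the antipode by $S$, and we put $\ad(h)x=h_1xS(h_2)$.

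\subsection{Normal Hopf subalgebras}
Let $A\subseteq H$ be a normal Hopf subalgebra. Then $HA^+=A^+H$ is a Hopf ideal. Let $\pi:H\to H\qq A=H/HA^+$ be the quotient map. We have $\dim H=\dim A\,\dim H\qq A$, the dual $(H\qq A)^*$ is normal in $H^*$, and
\begin{equation}\label{coinv}
A=\{x:(\id\otimes\pi)\Delta(x)=x\otimes 1\}=\{x:(\pi\otimes\id)\Delta(x)=1\otimes x\}.
\end{equation}
Conversely, suppose that the two sets in \eqref{coinv} coincide for some surjective Hopf algebra map $\pi$. Then they form a normal Hopf subalgebra, and $\pi$ is the corresponding quotient map.

A simple Hopf algebra which is an extension is isomorphic to one of the two ends. Hence we have:

\begin{remark}\label{complement} If a class of Hopf algebras is closed under isomorphism and consists of simple Hopf algebras, then its complement is closed under extensions. \end{remark}

\subsection{Hopf algebras in a Morita class}\label{pairs}
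Let $\M_1,\M_2$ be indecomposable module categories over a fusion category $\D$. Suppose that $\Fun_\D(\M_1,\M_2)$ has rank one, that is, a single simple object. It then defines a fiber functor on the dual of $\D$ with respect to $\M_1$. We obtain a semisimple Hopf algebra $H(\M_1,\M_2)$ of dimension $\FPdim\D$, whose representation category is Morita equivalent to $\D$. Its twists are the Hopf algebras $H(\M_1,\M_2')$. Its dual is $H(\M_2,\M_1)$, up to passing to the opposite algebra. See \cite[Section 7.12]{EGNO}.

Let $\vect_T$ be the category of vector spaces graded by a finite group $T$. Its indecomposable module categories are the $\M(F,\alpha)$, where $F\subseteq T$ is a subgroup and $\alpha\in Z^2(F,k^*)$. By \cite{ostrik}, the functor category between $\M(F,\alpha)$ and $\M(\Gamma,\beta)$ has rank one if and only if $T=F\Gamma$ and $\alpha\beta^{-1}$ is nondegenerate on $F\cap\Gamma$. Nondegenerate means that the twisted group algebra is simple, so in this case $|F\cap \Gamma|$ is a square.

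\subsection{Group extensions and their centers}\label{centers}
Let $\D=\bigoplus_{t\in T}\D_t$ be a faithfully graded fusion category. For a subgroup $F$ we put $\D_F=\bigoplus_{t\in F}\D_t$. If $\M_1,\M_2$ are $\D$-module categories, then $T$ acts on $\Fun_{\D_e}(\M_1,\M_2)$, and by \cite{MM}
\begin{equation}\label{fun}
\Fun_\D(\M_1,\M_2)\cong\Fun_{\D_e}(\M_1,\M_2)^T.
\end{equation}

By \cite{GNN}, the center $\Z(\D)$ is the equivariantization $\B^T$ of a faithfully graded braided $T$-crossed fusion category $\B=\bigoplus_t\B_t$ with $\B_e=\Z(\D_e)$. The element $t$ acts on $\B_e$ through the autoequivalence attached to the invertible bimodule category $\D_t$. An object of $\Z(\D)$ is thus an object $Y=\bigoplus_t Y_t$ of $\B$ with isomorphisms $\mu^t:t(Y)\to Y$. On $X_t\otimes Y$ the braiding is
\begin{equation}\label{braiding}
X_t\otimes Y\longrightarrow t(Y)\otimes X_t\xrightarrow{\ \mu^t\otimes\id\ }Y\otimes X_t,
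\end{equation}
where the first arrow is the crossed braiding. Moreover, $\D$ is group-theoretical if and only if $\Z(\D_e)$ has a $T$-stable Lagrangian subcategory \cite{GNN}.

We only need the case $\D_e=\vect_M$, with $M$ a finite abelian group. Then $\B_e$ is pointed. Its group of simple objects is $V=M\oplus\widehat M$, with the quadratic form $q(a,\varphi)=\varphi(a)$, and $T$ acts on $V$ by isometries. A subgroup $I\subseteq V$ is \emph{isotropic} if $q|_I=1$. In that case $|I|\leq|M|$, and $I$ is \emph{Lagrangian} if equality holds, that is, if $I=I^\perp$. A subgroup is \emph{anisotropic} if $q(v)\neq1$ for all its nonzero elements.

\begin{lemma}\label{nolag} Suppose that $|M|$ is prime to $|T|$ and that $V^T$ is nonzero and anisotropic. Then $V$ has no $T$-stable Lagrangian subgroup. \end{lemma}

\begin{proof} Let $I$ be such a subgroup. Averaging over $T$ is a self-adjoint projection of $V$ onto $V^T$, and it maps $I$ into $I\cap V^T=0$. Hence $V^T\subseteq I^\perp=I$, so that $V^T=0$. This is a contradiction. \end{proof}

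\section{A simplicity criterion}\label{sec-criterion}

An algebra in a braided fusion category is \emph{\'etale} if it is commutative and separable. Separability is equivalent to the semisimplicity of its category of modules \cite{DMNO}. An algebra $R$ is \emph{connected} if $\Hom(\uno,R)=k$. Two objects \emph{centralize each other} if the square of the braiding is the identity on their tensor product.

\subsection{Normal Hopf subalgebras and \'etale algebras}

\begin{proposition}\label{yd} Let $H$ be a semisimple Hopf algebra. There are connected \'etale algebras $L_1,L_2$ in $\Z(\Rep H)$, of dimension $\dim H$, with the following properties.
\begin{itemize}
\item[(i)] $\dim\Hom(\uno,L_1\otimes L_2)=1$.
\item[(ii)] For every normal Hopf subalgebra $A\subseteq H$, there are connected \'etale subalgebras $A_1\subseteq L_1$ and $A_2\subseteq L_2$, of dimensions $\dim A$ and $\dim H/\dim A$, which centralize each other.
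\end{itemize}
\end{proposition}

\begin{proof} We identify $\Z(\Rep H)$ with the category of left Yetter--Drinfeld modules, with braiding $x\otimes y\mapsto x_{(-1)}\cdot y\otimes x_{(0)}$. Let $L_1=H$, with the adjoint action and the coaction $\Delta$. Let $L_2=H^*$, with the action and coaction
$$(h\cdot f)(y)=f(yh),\qquad f_{(-1)}\,f_{(0)}(y)=f(y_2)\,S(y_1)y_3.$$
With their usual products, both are connected commutative algebras in this category. Composition with the counit gives $\Hom(X,L_1)\cong\Hom_H(X,k)$ for every object $X$. Since $L_2^*$ is a free $H$-module of rank one, we get (i).

Let $\pi:H\to B=H\qq A$ be the quotient map. Put $A_1=A$ and $A_2=B^*$. It is clear that $A_1$ is a subobject of $L_1$, and that $A_2$ is an $H$-submodule of $L_2$ on which $A$ acts trivially. Let $\rho(y)=\pi(y_2)\otimes S(y_1)y_3$. For $a\in A$ we have $\rho(ay)=\epsilon(a)\rho(y)$. So $\rho$ vanishes on $\ker\pi=A^+H$, which says that $A_2$ is a subcomodule.

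As $\ker \pi=HA^+$ as well, we also have $\rho(ya)=\epsilon(a)\rho(y)$. This means that
$$S(a_1)ca_2=\epsilon(a)c,\qquad a\in A,$$
for every $c$ in the coefficient coalgebra $C$ of the comodule $A_2$. Hence $C$ commutes with $A$. Since $C$ is a subcoalgebra, $\ad(c)a=\epsilon(c)a$ for $c\in C$. Thus the braiding $A_2\otimes A_1\to A_1\otimes A_2$ is the flip. So is the braiding $A_1\otimes A_2\to A_2\otimes A_1$, because $A$ acts trivially on $A_2$. Therefore $A_1$ and $A_2$ centralize each other.

Finally, each $L_i$ and $A_i$ is a semisimple algebra and a module algebra over the semisimple Hopf algebra $D(H)$. The corresponding smash products are semisimple \cite{CF}, so these algebras are \'etale.
\end{proof}

\subsection{\'Etale algebras in the center of an extension}
For the rest of this section, $\D$ is a $T$-extension of $\vect_M$, and $\B$, $V$ are as in Subsection \ref{centers}.

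\begin{lemma}\label{etale} Let $R$ be a connected \'etale algebra in $\Z(\D)$. Then $\Hom_\B(\uno,R)$ is a product of copies of $k$, whose primitive idempotents are permuted transitively by $T$. Let $\varepsilon$ be one of them, with stabilizer $F$. There are a normal subgroup $N$ of $F$ and an $F$-stable isotropic subgroup $I\subseteq V$ such that $(\varepsilon R)_t\neq0$ exactly for $t\in N$, $(\varepsilon R)_e\cong\bigoplus_{v\in I}v$, and
\begin{equation}\label{dim}\FPdim R=[T:F]\,|N|\,|I|.\end{equation}
\end{lemma}

\begin{proof} The algebra $\Hom_\B(\uno,R)$ is commutative. It is semisimple, being the endomorphism algebra of the free $R$-module in $\B$. Its subalgebra of $T$-invariants is $k$. This proves the first assertion.

By commutativity and \eqref{braiding}, $\varepsilon$ is central in $R$, and right multiplication by $\varepsilon$ on $R_t$ equals left multiplication by $t(\varepsilon)$. Hence $R$ is the direct sum of the $[T:F]$ conjugates of $\varepsilon R$, and the set $N=\{t:(\varepsilon R)_t\neq0\}$ is contained in $F$. It is stable under conjugation by $F$.

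The algebra $\varepsilon R$ is connected and separable. So it is the internal endomorphism algebra of a simple object $O$ in a semisimple $\B$-module category. The group $T$ permutes the indecomposable $\B_e$-module subcategories of the latter. Let $r_t=\sum_X\FPdim(X)X$, the sum running over the simple objects of $\B_t$. Then $\FPdim(\varepsilon R)_t$ is the coefficient of $O$ in $r_tO$.

Now $r_tO$ is a Frobenius-Perron eigenvector for $\B_e$, supported on the $t$-translate of the subcategory that contains $O$, and its dimension does not depend on $t$. It follows that $N$ is the stabilizer of this subcategory, and that $\FPdim(\varepsilon R)_t=\FPdim(\varepsilon R)_e$ for all $t\in N$.

Finally, $(\varepsilon R)_e\cong\bigoplus_{v\in I}v$, where $I$ is the stabilizer of $O$ in $V$. This is a twisted group algebra, and its commutativity forces $q|_I=1$. It is $F$-stable, and \eqref{dim} follows.
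\end{proof}

We shall say that $(F,N,I)$ is a \emph{triple} of $R$. Suppose that $R\subseteq R'$ are connected \'etale algebras and that $(F',N',I')$ is a triple of $R'$. Taking the idempotent of $R$ which lies above the chosen idempotent of $R'$, we see that $R$ has a triple with $F\supseteq F'$.

\begin{lemma}\label{centralize} Let $T$ be a simple group, and let $X,Y\in\Z(\D)$ centralize each other. Suppose that $X_t\neq0$ for some $t\neq e$. Then $T$ acts trivially on $\Hom_\B(\uno,Y)$, and every simple summand of $Y_e$ belongs to $V^T$. \end{lemma}

\begin{proof} For $v\in V$, let $Y^v$ be the $v$-isotypic component of $Y_e$. By \eqref{braiding}, the square of the braiding maps $X_t\otimes Y^v$ onto $X_t\otimes Y^{tv}$. For $v=0$ it is given by the action of $t$ on $\Hom_\B(\uno,Y)$. Hence $t$ acts trivially on this space, and $tv=v$ whenever $Y^v\neq0$. The elements $t$ with $X_t\neq0$ form a union of conjugacy classes, so they generate $T$.
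\end{proof}

\subsection{The criterion}
An \emph{exact factorization} of $T$ is a pair of proper subgroups $F,\Gamma$ with $T=F\Gamma$ and $F\cap\Gamma=1$.

\begin{theorem}\label{criterion} Let $T$ be a nonabelian simple group with no exact factorization. Let $\D$ be a $T$-extension of $\vect_M$, where $M$ is abelian of order prime to $|T|$. Assume that either $M=0$, or $V^T$ is nonzero and anisotropic. Then every semisimple Hopf algebra $H$ such that $\Rep H$ is Morita equivalent to $\D$ is simple.
\end{theorem}

\begin{proof} We have $\dim H=|T||M|$, and we may identify $\Z(\Rep H)$ with $\Z(\D)$ \cite{ENO2}. Suppose that $H$ has a normal Hopf subalgebra other than $k$ and $H$. Let $A_i\subseteq L_i$ be given by Proposition \ref{yd}. Then $\FPdim A_i>1$, and the product of these two dimensions is $|T||M|$.

Choose triples of $L_1$ and $L_2$, with first entries $F$ and $\Gamma$. Choose triples $(F_i,N_i,I_i)$ of $A_i$ with $F\subseteq F_1$ and $\Gamma\subseteq F_2$. The space
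$$\big(\Hom_\B(\uno,L_1)\otimes\Hom_\B(\uno,L_2)\big)^T$$
has dimension $|F\backslash T/\Gamma|$, and it embeds in the one-dimensional space of morphisms $\uno\to L_1\otimes L_2$ in $\Z(\D)$. Therefore $T=F\Gamma=F_1F_2$.

\medbreak Suppose that $N_1\neq1$. By Lemma \ref{centralize}, $F_2=T$ and $I_2\subseteq V^T$. As $I_2$ is isotropic, $I_2=0$. Then $\FPdim A_2=|N_2|$ by \eqref{dim}. Since $N_2$ is normal in $T$ and $\FPdim A_2>1$, we get $N_2=T$. Exchanging the roles of $A_1$ and $A_2$, we find in the same way that $\FPdim A_1=|T|$. So $|T|^2=|T||M|$, which is impossible. Hence $N_1=1$, and by symmetry $N_2=1$.

\medbreak Formula \eqref{dim} now gives
$$[T:F_1]\,[T:F_2]\,|I_1|\,|I_2|=|T||M|.$$
The orders of $I_1$, $I_2$ and $M$ are prime to $|T|$. So $[T:F_1][T:F_2]=|T|$, that is, $F_1\cap F_2=1$. Since $T$ has no exact factorization, we may assume that $F_1=T$ and $F_2=1$.

If $M=0$, then $\FPdim A_1=1$, a contradiction. If $M\neq0$, we observe that $\Gamma=1$, whence $F=T$. The triple $(T,N,I)$ of $L_1$ then satisfies $|N||I|=|T||M|$. So $I$ is a $T$-stable Lagrangian subgroup, contrary to Lemma \ref{nolag}. This finishes the proof.
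\end{proof}

\section{Strongly simple Hopf algebras}\label{construction}

\subsection{Factorizations of two alternating groups}
The following fact is classical. We include a proof for completeness.

\begin{lemma}\label{noexact} The groups $\Aa_6$ and $\Aa_{18}$ have no exact factorization. \end{lemma}

\begin{proof} In an exact factorization, each factor meets every conjugate of the other trivially. All involutions of $\Aa_6$ are conjugate, so one factor would have odd order, hence order $3$, $5$ or $9$. But $\Aa_6$ has no subgroup of index $3$, $5$ or $9$.

Let $\Aa_{18}=F\Gamma$ be an exact factorization. We may assume that $13$ divides $|F|$, so that $F$ contains a $13$-cycle. The orbit of $F$ containing the support of this cycle has some size $18-j$, with $0\leq j\leq5$, and $F$ is primitive on it. If $j\leq2$, Jordan's theorem \cite[Theorem 3.3E]{DM} shows that $F$ induces at least the alternating group on this orbit. In particular $j\neq0$. As $F$ fixes a set of $j$ points, $\Gamma$ is transitive on sets of $j$ points.

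If $j=1$, then $F=\Aa_{17}$ and $\Gamma$ is regular. An involution of $\Gamma$ is then a product of nine transpositions, which is absurd.

If $j\geq2$, then $\Gamma$ is transitive on sets of $i$ points for all $i\leq j$ \cite{LW}, so it is primitive. The only proper primitive subgroup of $\Aa_{18}$ is $\mathrm{PSL}_2(17)$, of order $2448$ \cite[Appendix B]{DM}. It is not transitive on sets of three points, since $17\equiv1\pmod 4$. So $j=2$. But then $|F|\geq16!/2$ and $|\Gamma|=[\Aa_{18}:F]\leq306$, a contradiction.
\end{proof}

Both groups do have useful factorizations which are not exact. Let $r\in\{1,3\}$. The group $\Ss_4$ acts on the six two-element subsets of $\{1,2,3,4\}$. So $\Gamma=\Ss_4\times\Zz_r$ acts faithfully and transitively on $6r$ points, and it does so by even permutations. Let $F\cong\Aa_{6r-1}$ be a point stabilizer in $\Aa_{6r}$.

\begin{lemma}\label{fact} We have $\Aa_{6r}=F\Gamma$, and $K=F\cap\Gamma$ is a Klein four group. Moreover, there exists $\beta\in Z^2(\Gamma,k^*)$ which is nondegenerate on $K$. \end{lemma}

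\begin{proof} The first claim expresses the transitivity of $\Gamma$, and $K$ is conjugate to $\langle(12),(34)\rangle\subseteq\Ss_4$. Let $\beta$ be the cocycle of the projective representation $\Gamma\to\Ss_4\subseteq\mathrm{PGL}_2(k)$. Its restriction to $K$ is irreducible, because finite subgroups of a torus of $\mathrm{PGL}_2(k)$ are cyclic. So the twisted group algebra of $K$ is $M_2(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{small}}
Let $T=\Aa_6$. Let $\mathfrak X$ be the class of Hopf algebras isomorphic to some $H(\M(F',\alpha'),\M(\Gamma',\beta'))$ or to its opposite, where the orders of the subgroups $F',\Gamma'\subseteq T$ satisfy
$$\{|F'|,|\Gamma'|\}=\{15,6\}\quad\text{in }\mathbb Q^\times/(\mathbb Q^{\times})^2.$$
By Lemma \ref{fact}, $\mathfrak X$ contains the Hopf algebra $H(\M(\Aa_5,1),\M(\Ss_4,\beta))$, of dimension $360$. By Theorem \ref{criterion}, with $M=0$, all members of $\mathfrak X$ are simple.

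The class $\mathfrak X$ is closed under duality. It is also closed under twisting. Indeed, twisting leaves $F'$ unchanged, and the relation $|F'||\Gamma'|=360\,|F'\cap\Gamma'|$ determines $|\Gamma'|$ modulo squares.

No member of $\mathfrak X$ is commutative. Otherwise the dual of $\vect_T$ with respect to $\M(F',\alpha')$ would be pointed. This requires $F'$ to be a normal abelian subgroup \cite{naidu}, so that $|F'|=1$, which is excluded. By duality, $\mathfrak X$ contains no group algebra.

Thus the complement of $\mathfrak X$ contains all group algebras and is closed under duality and twisting. It is closed under extensions by Remark \ref{complement}. \qed

\subsection{A family of extensions of $\Aa_{18}$}
Let $T=\Aa_{18}$, and let $F$, $\Gamma$, $K$, $\beta$ be as in Lemma \ref{fact} with $r=3$. Let $C\subseteq T$ be generated by a permutation of cycle type $(2,16)$, and let $C_0$ be its subgroup of index $2$. Put
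$$\Omega=T/C,\qquad\widetilde\Omega=T/C_0.$$
Then $\widetilde\Omega\to\Omega$ is a double cover on which $T$ acts faithfully.

\begin{lemma}\label{sections} The double cover $\widetilde\Omega\to\Omega$ has an $F$-equivariant section, and it has a $\Gamma$-equivariant section. \end{lemma}

\begin{proof} A generator of $C$ has order $16$ and no fixed point, so none of its conjugates lies in $F$ or in $\Gamma$. Hence $F\cap tCt^{-1}$ and $\Gamma\cap tCt^{-1}$ lie in $tC_0t^{-1}$ for all $t\in T$. That is, the stabilizer of a point of $\Omega$ in either group fixes both of its lifts. The sections can therefore be chosen orbit by orbit.
\end{proof}

We use the $\Gamma$-equivariant section to identify $\widetilde\Omega$ with $\Omega\times\Zz_2$. The group of automorphisms of the cover becomes $\Zz_2^\Omega\rtimes\Sym(\Omega)$. It acts affinely on the set $\Zz_2^\Omega$ of sections, and it contains $T$. The subgroup $\Gamma$ fixes $0$, and $F$ fixes some $b\in\Zz_2^\Omega$.

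\medbreak Let $\ell\geq19$ be a prime, so that $\ell\nmid|T|$. Let $M_0$ be the additive group of $\mathbb F_{\ell^2}$, and let $\zeta\in k$ be a primitive $\ell$-th root of unity. The symmetric bicharacter
$$\chi(x,y)=\zeta^{\operatorname{Tr}(xy^\ell)}$$
is nondegenerate, and $\chi(x,x)\neq1$ for $x\neq0$. Let $\E=\E_0\oplus\E_1$ be a Tambara--Yamagami category attached to $(M_0,\chi)$ \cite{TY}. Thus $\E_0=\vect_{M_0}$, and $\E_1$ has a single simple object. As a left $\E_0$-module category, $\E_1=\M(M_0,1)$. The component $\E_1$ acts on $V_0=M_0\oplus\widehat M_0$ by the involution $\sigma$ which exchanges the two summands by means of $\chi$ \cite[Section 4]{GNN}. Its fixed subgroup $V_0^\sigma$ is a copy of $M_0$ on which $q$ is $x\mapsto\chi(x,x)^{\pm1}$, the sign depending on conventions. In particular, $V_0^\sigma$ is nonzero and anisotropic.

The crossed product $\W=\E^{\boxtimes\Omega}\rtimes\Sym(\Omega)$ is a fusion category faithfully graded by $\Zz_2^\Omega\rtimes\Sym(\Omega)$. We define
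$$\D=\bigoplus_{t\in T}\W_t.$$
This is a $T$-extension of $\vect_M$, where $M=M_0^\Omega$ has order $\ell^{|T|/8}$.

\begin{lemma}\label{aniso} For this extension, $V^T$ is nonzero and anisotropic. \end{lemma}

\begin{proof} We have $V=V_0^\Omega$, where $\Sym(\Omega)$ permutes the factors and each copy of $\Zz_2$ acts on its factor by $\sigma$. The group $T$ is transitive on $\Omega$. The stabilizer $C$ of the base point exchanges its two lifts, so it acts on the corresponding factor through $\langle\sigma\rangle$. Hence projection onto that factor identifies $V^T$ with $V_0^\sigma$, and identifies $q|_{V^T}$ with the $|\Omega|$-th power of $q|_{V_0^\sigma}$. Since $\ell\nmid|\Omega|$, the lemma follows.
\end{proof}

\begin{proposition}\label{fiber} There are indecomposable $\D$-module categories $\M_1,\M_2$ such that $\Fun_\D(\M_1,\M_2)$ has rank one. \end{proposition}

\begin{proof} The category $\E^{\boxtimes\Omega}$ is a $\W$-module category, and its $\Zz_2^\Omega$-grading is compatible with the affine action on sections. Since $F$ fixes $b$, the component
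$$\Pp_1=\boxtimes_{x\in\Omega}\,\E_{b(x)}$$
is a $\D_F$-module category.

Let $\psi$ be a nondegenerate $2$-cocycle on $M_0\cong\Zz_\ell^2$, and let $\N=\M(M_0,\psi)$. Then $\Pp_2=\N^{\boxtimes\Omega}$ is a module category over $\E_0^{\boxtimes\Omega}\rtimes\Sym(\Omega)$, hence over its subcategory $\D_\Gamma$. Both $\Pp_1$ and $\Pp_2$ are indecomposable over $\D_e$.

The category $\Fun_{\E_0}(\E_0,\N)=\N$ has rank one. So does $\Fun_{\E_0}(\E_1,\N)$, because $\psi$ is nondegenerate. Therefore
$$\Fun_{\D_e}(\Pp_1,\Pp_2)=\boxtimes_{x\in\Omega}\Fun_{\E_0}(\E_{b(x)},\N)$$
has rank one.

Let $\M_1=\D\boxtimes_{\D_F}\Pp_1$ and $\M_2=\D\boxtimes_{\D_\Gamma}\Pp_2$. They are indecomposable. The category $\Fun_{\D_e}(\M_1,\M_2)$ is a direct sum indexed by $T/F\times T/\Gamma$. Since $T=F\Gamma$, the group $T$ permutes the summands transitively. The summand $\Fun_{\D_e}(\Pp_1,\Pp_2)$ has stabilizer $K$. By \eqref{fun}, $\Fun_\D(\M_1,\M_2)$ is the category of projective representations of $K$ with some cocycle $\gamma$.

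If $\gamma$ is nondegenerate, we are done. Otherwise $\gamma$ is a coboundary, as $H^2(K,k^*)\cong\Zz_2$. In that case we multiply the associativity constraint of the $\D_\Gamma$-module category $\Pp_2$ by $\beta$, using the $\Gamma$-grading of $\D_\Gamma$. This does not change $\Pp_2$ over $\D_e$, and it replaces $\gamma$ by $\gamma\beta^{\pm1}|_K$, which is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Let $H_\ell=H(\M_1,\M_2)$, with $\M_1,\M_2$ as in Proposition \ref{fiber}. Its dimension is $|T||M|=n\ell^{n/8}$. By Lemmas \ref{noexact} and \ref{aniso}, Theorem \ref{criterion} applies to $\D$. So $H_\ell$ is strongly simple.

By Lemma \ref{nolag}, $\Z(\D_e)$ has no $T$-stable Lagrangian subcategory. Hence $\D$ is not group-theoretical, and neither is any Hopf algebra Morita equivalent to $H_\ell$.

Thus the complement of the Morita class of $H_\ell$ contains all group-theoretical Hopf algebras. It is closed under Morita equivalence and, by Remark \ref{complement}, under extensions. This proves the last assertion.
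\end{proof}

\section{Subquotients of simple Hopf algebras}\label{subquotients}

In this section $H$ is any finite dimensional Hopf algebra. We shall twist a wreath product of $H$, after removing its central and cocentral parts.

\subsection{A reduced tensor power}
Let $Z$ and $U$ be the groups of central group-like elements of $H$ and of $H^*$, respectively. Let $D$ be the character group of $U$, written additively. The inclusion $kU\subseteq H^*$ yields an algebra grading $H=\bigoplus_{d\in D}H_d$ by nonzero subcoalgebras. The component $H_0$ is a normal Hopf subalgebra, and $H\qq H_0=kD$.

Fix a multiple $m\geq6$ of $|Z||U|$. The group $G=\Aa_m$ acts on $P=H^{\otimes m}$ by permuting the factors. Let $P_0\subseteq P$ be the Hopf subalgebra of elements of total degree zero, so that $P\qq P_0=kD$. Since $u(z)^m=1$ for $u\in U$ and $z\in Z$, the central idempotent $e=|Z|^{-1}\sum_{z\in Z}z^{\otimes m}$ lies in $P_0$. Let $p:P\to P/(1-e)P$ be the quotient map of Hopf algebras, and put
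$$Q(H)=p(P_0).$$

The annihilator of $(P^*)_0$ in $P$ is $(1-e)P$, and the same holds with $H$ and $H^*$ exchanged. So the natural pairing gives a $G$-equivariant isomorphism
\begin{equation}\label{selfdual}Q(H)^*\cong Q(H^*).\end{equation}
For a group-like element $\gamma\in H$, the elements $z\gamma$, $z\in Z$, are linearly independent. It follows that
\begin{equation}\label{pinned}
p\text{ is injective on }H^{\otimes(i-1)}\otimes\gamma\otimes H^{\otimes(m-i)},\qquad1\leq i\leq m.
\end{equation}

\begin{lemma}\label{quot} Let $\rho:P_0\to B$ be a surjective Hopf algebra map.
\begin{itemize}
\item[(i)] Suppose that $\rho(g\cdot x)=\rho(x)$ for all $g\in G$, $x\in P_0$. Then $B$ is commutative, and every algebra map $B\to k$ pulls back to the restriction of $\chi^{\otimes m}$, for some algebra map $\chi:H\to k$.
\item[(ii)] There is no embedding $\iota$ of $G$ into the group of group-like elements of $B$ such that $\rho(g\cdot x)=\iota(g)\rho(x)\iota(g)^{-1}$ for all $g\in G$, $x\in P_0$.
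\end{itemize}
\end{lemma}

\begin{proof} Assume the hypothesis of (i), or the existence of $\iota$. Let $C_i\subseteq B$ be the image of the copy of $H_0$ in the $i$-th factor. It is a normal Hopf subalgebra of $B$. In either case we get $C_{g(i)}=C_i$ for all $g\in G$, so all the $C_i$ are equal to one Hopf subalgebra $C$. As $C_1$ commutes with $C_2$, $C$ is commutative. Moreover, $B\qq C$ is a quotient of $P_0\qq H_0^{\otimes m}$, which is the group algebra of
$$D'=\{(d_i)\in D^m:\textstyle\sum_id_i=0\}.$$

(ii) The group $G$ is perfect and $B\qq C$ is commutative. So $\iota(G)$ maps to $1$ in $B\qq C$, and $\iota(G)\subseteq C$ by \eqref{coinv}. This is absurd, since $C$ is commutative.

(i) Let $d^{ij}\in D'$ have entries $d$ and $-d$ in positions $i$ and $j$, and zero elsewhere. These elements generate $D'$. The elements $d^{12}$, $d^{23}$ and $d^{13}=d^{12}+d^{23}$ are conjugate under $G$. So $D'$ has no nonzero quotient with trivial $G$-action. Hence $B\qq C=k$, and $B=C$ is commutative.

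Let $\lambda$ be a $G$-invariant one-dimensional representation of $P_0$. Since $P$ is free over $P_0$, induction is exact and $\Ind\lambda$ has dimension $|U|$. Let $W=W_1\boxtimes\dots\boxtimes W_m$ be a simple quotient of $\Ind\lambda$. Then $\lambda\subseteq W|_{P_0}$, and so
$$\Ind\lambda\subseteq\Ind(W|_{P_0})\cong\bigoplus_{u\in U}u^{\otimes m}\otimes W.$$
For $g\in G$, the conjugate of $W$ by $g$ is also a quotient of $\Ind\lambda$. It is therefore isomorphic to $u^{\otimes m}\otimes W$ for some $u\in U$.

In particular, all the $W_i$ have the same dimension. As $\dim W\leq|U|<2^m$, they are one-dimensional. If $g$ is a $3$-cycle, comparison at a fixed point of $g$ gives $u=\epsilon$. Hence all the $W_i$ are equal, which proves (i).
\end{proof}

\begin{lemma}\label{rigid} The only normal Hopf subalgebra of $Q(H)$ which is fixed pointwise by $G$ is $k$. \end{lemma}

\begin{proof} Let $A$ be such a subalgebra. By \eqref{selfdual}, $A^*$ is a quotient of $(P^*)_0$ on which $G$ acts trivially. We apply Lemma \ref{quot} (i) to $H^*$. It shows that $A^*$ is commutative, so that $A$ is a group algebra. It also shows that every group-like element of $A$ has the form $p(\gamma^{\otimes m})$, with $\gamma\in H$ group-like. It will be enough to prove that $\gamma$ is central.

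Let $h\in H_d$, and choose $h'\in H_{-d}$ with $\epsilon(h')=1$. The adjoint action of $h\otimes h'\otimes1\otimes\dots\otimes1\in P_0$ takes $\gamma^{\otimes m}$ to
$$y=\ad(h)\gamma\otimes\ad(h')\gamma\otimes\gamma^{\otimes(m-2)}.$$
Since $A$ is normal, $p(y)\in A$, so $p(y)$ is fixed by $g=(1\,3\,4)$. Both $y$ and $g\cdot y$ have $\gamma$ in the last position. By \eqref{pinned}, $g\cdot y=y$. Applying $\epsilon$ to all the factors but the first, we obtain $\ad(h)\gamma=\epsilon(h)\gamma$. Thus $\gamma\in Z$ and $p(\gamma^{\otimes m})=1$.
\end{proof}

\subsection{Proof of Theorem \ref{univ}}
Let $Q=Q(H)$ and let $E=Q\rtimes kG$ be the smash product. As a coalgebra, $E=\bigoplus_{g\in G}Qg$. Let $s=(12)(34)$ and $t=(13)(24)$. The element
$$J=\tfrac12\,(1\otimes1+s\otimes1+1\otimes t-s\otimes t)$$
is a twist with $J^2=1$. Let $\widetilde H=E^J$, that is, the algebra $E$ with the comultiplication $J\Delta(\,\cdot\,)J$. It is semisimple if $H$ is.

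Consider the Hopf subalgebra $(H\otimes H)_0\subseteq P_0$, placed in positions $5$ and $6$. It embeds in $Q$ by \eqref{pinned}. It commutes with $s$ and $t$, so it is a Hopf subalgebra of $\widetilde H$. The map $\id\otimes\epsilon$ sends it onto $H$. If $U$ is trivial, it equals $H\otimes H$, and so it contains $H$. It remains to show that $\widetilde H$ is simple.

\medbreak Let $A$ be a normal Hopf subalgebra of $\widetilde H$, with quotient map $\pi$. The kernel of $\pi$ is also a Hopf ideal of $E$, so we may regard $\pi:E\to B$ as a Hopf algebra map. With $\Delta$ the comultiplication of $E$, let
$$R=\{x:(\id\otimes\pi)\Delta(x)=x\otimes1\},\qquad L=\{x:(\pi\otimes\id)\Delta(x)=1\otimes x\}.$$
Then $R$ is a left coideal subalgebra, stable under the adjoint action of $E$, and $L$ is a right coideal subalgebra. Both are stable under conjugation by $G$. The elements $s$ and $t$ remain group-like in $\widetilde H$, so $A$ is stable under conjugation by them.

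Let us say that $x$ has weight $(i,j)\in\Zz_2^2$ if $sxs=(-1)^ix$ and $txt=(-1)^jx$. For such an element,
$$J(x\otimes1)J=x\otimes t^i,\qquad J(1\otimes x)J=s^j\otimes x.$$
By \eqref{coinv}, applied to $\widetilde H$, the conditions $x\in A$, $xt^i\in R$ and $xs^j\in L$ are therefore equivalent. In terms of weight spaces,
\begin{equation}\label{weights}R_{ij}=A_{ij}t^i,\qquad L_{ij}=A_{ij}s^j.\end{equation}
Since $G$ is simple, there are two possibilities.

\medbreak Suppose first that $\pi(G)=1$. Then $s,t\in R\cap L$, and \eqref{weights} gives $R=A=L$. So $B^*$ is a normal Hopf subalgebra of $E^*$. Since $\pi(Q)=B$, restriction embeds $B^*$ as a normal Hopf subalgebra of $Q^*\cong Q(H^*)$, and $G$ fixes it pointwise. Lemma \ref{rigid}, applied to $H^*$, gives $B=k$. Hence $A=\widetilde H$.

\medbreak Suppose next that $\pi$ is injective on $G$. We claim that $R\subseteq Q$. Being a one-sided coideal, $R$ is the direct sum of the coideals $R\cap Qg$. If $R\cap Qg\neq0$ for some $g\neq1$, it contains an element $yg$ with $y\in Q$ and $\epsilon(y)=1$. Then $\pi(y)\pi(g)=1$, so $\pi(g^{-1})\in\pi(Q)$. The elements of $G$ whose image lies in $\pi(Q)$ form a normal subgroup, which must then be $G$. So $B=\pi(Q)$, contrary to Lemma \ref{quot} (ii). This proves the claim. In the same way, $L\subseteq Q$.

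By \eqref{weights}, $L_{ij}=R_{ij}t^is^j$. As both $R$ and $L$ lie in $Q$, we get $R_{ij}=L_{ij}=0$ for $(i,j)\neq(0,0)$. Hence $R=A=L$, and this is a normal Hopf subalgebra of $Q$ centralized by $s$ and $t$. Since it is $G$-stable, it is centralized by all conjugates of $s$ and $t$, and so by $G$. Lemma \ref{rigid} gives $A=k$. This finishes the proof. \qed

\section{Composition factors and length}\label{factors}

Examples in \cite{jh} show that the length of a semisimple Hopf algebra $H$ can differ from that of $\Rep H$. The following corollary shows that the difference need not disappear when $H$ is replaced by a Morita equivalent Hopf algebra. By \cite{jh}, the composition factors of a $T$-extension of $\vect_M$ are those of $T$ together with those of $M$. Hence Theorem \ref{main} gives:

\begin{corollary} The composition factors of $\Rep H_\ell$ are $\Aa_{18}$ and $18!/16$ copies of $\Zz_\ell$. On the other hand, every Hopf algebra Morita equivalent to $H_\ell$ has length one. \qed \end{corollary}

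Weakly group-theoretical fusion categories are closed under taking fusion subcategories and images of tensor functors \cite[Proposition 4.1]{ENO2}. Hence Theorem \ref{univ} gives:

\begin{corollary} Suppose that $\Rep H$ is weakly group-theoretical for every simple semisimple Hopf algebra $H$. Then the same holds for every semisimple Hopf algebra. \qed \end{corollary}

\begin{remark} Our strongly simple examples all have a nonabelian composition factor. We do not know whether there is a strongly simple Hopf algebra, not of prime dimension, whose representation category is solvable. \end{remark}

\end{document}
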